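\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\def\PG{\mathrm{PG}}
\def\B{\mathcal{B}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\pa{\partial}

\title{A small minimal $k$-blocking set in $\PG(n,p^t)$, $p\neq 3$, is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a small minimal $k$-blocking set with exponent $e$ in $\PG(n,p^t)$, $p$ prime, is $\F_{p^e}$-linear whenever $p^e\neq3$, with no condition on $n$, $k$, $t$ or the span of the set. We build on Sziklai's recent proof of the planar case for $p^e\neq3,4$: we settle the planar case $p^e=4$, and we reduce every $n$ and $k$ to the plane. As a corollary, the linearity conjecture holds in every characteristic other than $3$.
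\end{abstract}

\section{Introduction}

Throughout, $q=p^t$ with $p$ prime, and the points of $\PG(n,q)$ are the one-dimensional subspaces of $\F_q^{n+1}$. For $1\le k\le n-1$, a {\em $k$-blocking set} is a point set meeting every $(n-k)$-space; for $k=1$ we simply say {\em blocking set}. It is {\em small} if it has fewer than $3(q^k+1)/2$ points, and {\em minimal} if none of its points can be removed. The {\em exponent} of a small minimal $k$-blocking set is the largest $e$ such that every subspace meets it in $0$ or $1$ mod $p^e$ points. We put $q_0=p^e$ and $h=t/e$.

A point set is {\em linear} over a subfield of $\F_q$ if it equals
$$\B(U)=\{\langle a\rangle_{\F_q}: a\in U\setminus\{0\}\}$$
for a subspace $U$ of $\F_q^{n+1}$ over that subfield. The {\em linearity conjecture} \cite{sziklai} reads as follows.
\begin{itemize}
\item[(LC)] Every small minimal $k$-blocking set in $\PG(n,q)$ is linear.
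\end{itemize}
The main cases in which it has been established are these.
\begin{itemize}
\item $t\le3$, with some restrictions on $p$ (see \cite{blok,szonyi,pol,cube} and the survey in \cite{reduction}).
\item The set is of R\'edei type (see \cite{bbbss,ball,redei,directions}).
\item The set spans a $tk$-space (see \cite{sz}).
\item $k=1$, the set spans an $(h-1)$-space, $q_0\ge7$ and $q_0>5h-11$ (Sziklai and Van de Voorde \cite{SV}).
\item $n=2$ and $q_0\ne3,4$ (Sziklai \cite{new}).
\end{itemize}
Van de Voorde \cite{reduction} reduced (LC) to the plane for $k=1$, $q_0\ge7$, and for arbitrary $k$, $q_0\ge h+11$. We remove these restrictions and settle one of the two planar cases left open in \cite{new}.

\begin{mtheorem}
Let $B$ be a small minimal $k$-blocking set with exponent $e$ in $\PG(n,q)$, and $q_0=p^e$. If $q_0\neq3$, then $B$ is $\F_{q_0}$-linear. If $q_0=3$, the same holds provided that the small minimal blocking sets with exponent $1$ in $\PG(2,q^k)$ are linear.
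\end{mtheorem}

We do not settle the planar case $q_0=3$; it is all that remains of (LC).

The results that we take from the preprint \cite{new} are stated in Theorems \ref{plane} and \ref{found}. The polynomial vector $g$ used below is Sziklai's, and so is the plan of reaching a formula that is multilinear in Frobenius powers of the variables. His proof extracts the highest powers first; ours extracts the lowest powers first, by a version of the Cartier operator. The last step of Theorem \ref{criterion} follows \cite{SV}. Passing to a field of order $q^k$, as in Lemma \ref{extension}, was done in a different way in \cite{sz}.

\section{The intersection of a small minimal blocking set and a subspace}

\subsection{The intersection with a hyperplane}

\begin{theorem}\label{basic}{\rm (See \cite{sz,code} and \cite[Theorems 1, 13, Lemma 5]{SV}.)}
\begin{itemize}
\item[(i)] A small minimal blocking set $B$ of $\PG(n,q)$ has exponent at least $1$. If $n\ge3$, its projection from a point outside $B$ is a small minimal blocking set of $\PG(n-1,q)$.
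\item[(ii)] A blocking set with fewer than $2q$ points contains only one minimal blocking set.
\item[(iii)] A blocking set with at most $2q$ points that meets every hyperplane in $1$ mod $p$ points is minimal.
\end{itemize}
\end{theorem}

Projecting cannot lower the exponent, because every fibre has $1$ mod $q_0$ points.

\begin{lemma}\label{clean}
If a proper subspace $S$ meets a small minimal blocking set $B$, then $\Pi\cap B=S\cap B$ for some hyperplane $\Pi\supseteq S$.
\end{lemma}
\begin{proof}
A hyperplane through $S$ contains either no or at least two points of $B\setminus S$. On average it contains at most $|B\setminus S|/q<2$.
\end{proof}

\begin{lemma}\label{extension}
A small minimal $k$-blocking set $B$ of $\PG(n,q)$ is a small minimal blocking set of $\PG(n,q^k)$, with the same exponent. If it is $\F_{q_0}$-linear in $\PG(n,q^k)$, then it is $\F_{q_0}$-linear in $\PG(n,q)$.
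\end{lemma}
\begin{proof}
Expand the equation of a hyperplane of $\PG(n,q^k)$ in a basis of $\F_{q^k}$ over $\F_q$. This shows that the hyperplane meets $\PG(n,q)$ in a subspace of codimension at most $k$, and that every $(n-k)$-space arises in this way. Moreover, the subspaces of $\PG(n,q)$ are the traces of those of $\PG(n,q^k)$. This proves the first statement.

Let $B=\B(U)$ with $U\subseteq\F_{q^k}^{n+1}$. After scaling, $U$ contains a nonzero $a_0\in\F_q^{n+1}$. Let $\lambda a\in U$ be nonzero, where $a\in\F_q^{n+1}$ is not proportional to $a_0$. Then $a_0+\lambda a$ defines a point of $B$, hence of $\PG(n,q)$, so $\lambda\in\F_q$. Such vectors generate $U$ as a group. Hence $U\subseteq\F_q^{n+1}$, and in particular $\F_{q_0}\subseteq\F_q$.
\end{proof}

These two lemmas also show that our exponent is the usual one, defined by $(n-k)$-spaces only.

\begin{theorem}\label{plane}{\rm \cite{sziklai,new}}
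Let $B$ be a small minimal blocking set in $\PG(2,q)$. Then $h$ is an integer, and $B$ is a line if $h=1$ and a Baer subplane if $h=2$. If $B$ is not a line, then $|B|\ge q+q/q_0+1$. If $q_0\neq3,4$, then $B$ is $\F_{q_0}$-linear.
\end{theorem}

By counting points, a linear minimal blocking set $\B(U)$ over $\F_{q_0}$ has $\dim U\ge h+1$. By minimality we may take $\dim U=h+1$.

\begin{lemma}\label{project}
Let $B$ be a small minimal blocking set in $\PG(n,q)$, not a line. Then $|B|\ge q+q/q_0+1$, and some projection of $B$ onto a plane is injective.
\end{lemma}
\begin{proof}
We use induction on $n$; let $n\ge3$. Some secant $\ell$ has $|\ell\cap B|\not\equiv1$ mod $pq_0$. Take a hyperplane $\Pi\supset\ell$ as in Lemma \ref{clean}, and project from a point of $\Pi\setminus\ell$. The image has exponent $e$ and is not a line, which gives the bound. Next, the secants cover at most $(q+1)|B|(|B|-1)/6<q^3+q^2+q+1$ points, so we can also project from a point on no secant.
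\end{proof}

\subsection{The intersection with a line}

Let $B$ be a small minimal blocking set in $\PG(2,q)$, and write $|B|=q+q_0d+1$. A line with $q_0r+1$ points of $B$ has {\em weight} $r$. It is {\em short} if $r=1$ and {\em long} if $r>1$. Counting incident points and pairs of points gives
\begin{equation}\label{moments}
\sum r=qd+q/q_0+d,\qquad q_0^2\sum r^2=q^2+q_0qd+q_0^2d^2 .
\end{equation}
Until the end of Section \ref{four} we work under the following hypothesis.
\begin{itemize}
\item[] $B$ is a small minimal blocking set in $\PG(2,q)$, with $q_0\ge3$ and $h\ge3$.
\end{itemize}

Let $x=(x_0,x_1,x_2)$ and $K=\F_q(x)$. We write $v^{[m]}$ for the coordinatewise $m$-th power of a vector, and put
$$s_j=q/q_0^j,\qquad X_j=x^{[s_j]}.$$
A polynomial vector is {\em primitive} if its entries have no common factor. Fix a coordinate vector $b$ for each point of $B$, and let $b^{(j)}$ be its coordinatewise $q_0^j$-th root. Let $\ell_b$ be the line $b\cdot x=0$ of the dual plane, and $R=\prod_b(b\cdot x)$. A {\em short vertex} is a point of the dual plane that represents a short secant.

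\begin{theorem}\label{found}{\rm \cite[Part 1, Sections 2--5]{new}}
There is a vector $g$ of three forms of degree $d$ with the following properties.
\begin{itemize}
\item[(i)] $R=\det(x,x^{[q]},g^{[q_0]})$, and $b^{(1)}\cdot g$ vanishes on $\ell_b$ for all $b$.
\item[(ii)] The vectors $g,\pa_1g,\pa_2g$ are independent over $K$, and $g$ is nonzero at every short vertex.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] Short secants meet $B$ in $\F_{q_0}$-sublines, and long secants have weight at least $q_0$.
\item[(iv)] More than $q$ points of $B$ each lie on more than $m_0:=q/q_0-d/(q_0-1)$ short secants.
\end{itemize}
\end{theorem}

Put $F=g^{[q_0]}$ and $H=X_1\times g$. Then $R=x\cdot H^{[q_0]}$ and $\nabla R=H^{[q_0]}$. As $R$ is squarefree, $H$ and $g$ are primitive. On $\ell_b$ we have $b\cdot F=b\cdot x^{[q]}=0$ and $H=R_b\,b^{(1)}$. Here $R_b$ is a nonzero binary form of degree $q/q_0+d$, with a zero of order $r$ at each secant of weight $r$ through $b$. At a short vertex, $F$ is a nonzero multiple of $x$.

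\begin{lemma}\label{vanish}
A form of degree at most $\min(q,\mu m_0)$ with multiplicity at least $\mu$ at every short vertex is zero.
\end{lemma}
\begin{proof}
By Theorem \ref{found}(iv), it vanishes on more than $q$ lines.
\end{proof}

We write $\pa_y^{(i)}f$ for the coefficient of $\eps^i$ in $f(x+\eps y)$, and $\pa_y=\pa_y^{(1)}$. For $i<q_0$, these operators treat $q_0$-th powers as constants. Unless stated otherwise, $y$ is a vector of indeterminates.

A homogeneous function is {\em flat} if it has the form $f=\sum x_if_i^{q_0}$; then $f_i^{q_0}=\pa_if$. By looking at monomials one sees that a homogeneous $f$ of degree $1$ mod $q_0$ is flat if and only if $\pa_y^{(i)}f=0$ for $2\le i<q_0$. For $q_0=4$ and three variables it suffices to have $\pa_y^{(2)}f=0$ for $y=(0,y_1,y_2)$. For a flat form $f$ we put
$$Cf=\sum x_i^{s_1}f_i,\qquad\text{so that}\qquad (Cf)^{q_0}=\pa_{x^{[q]}}f .$$
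These notions apply to vectors entrywise.

A vector $G$ of three forms of equal degree is {\em $j$-adapted} if it is a multiple of $b^{(j)}$ on every $\ell_b$, and if at every short vertex it vanishes and has a Jacobian matrix of rank $2$. For example, $H$ is $1$-adapted. For an adapted $G$, the vector $G\times\pa_yG$ has multiplicity exactly $1$ at each short vertex. In particular, $G$ is not proportional to a vector of $q_0$-th powers.

\begin{lemma}\label{step}
Let $G=\sum x_iN_i^{[q_0]}$ be flat and $j$-adapted, with $G\times\pa_FG=0$. Put $N(w)=\sum w_iN_i$. Then $\pa_FG=0$, the map $N$ has rank $2$ and kernel $\langle g\rangle$, and $CG=N(X_1)$ is $(j+1)$-adapted.
\end{lemma}
\begin{proof}
The vector $\pa_FG=N(g)^{[q_0]}$ consists of $q_0$-th powers and is a multiple of $G$, so it is zero. As $x^{[q]}$ is tangent to $\ell_b$, the vector $CG$ is a multiple of $b^{(j+1)}$ there. At a short vertex, $N$ has rank $2$ and kernel $\langle g\rangle$. So near that vertex $N(w)=Z(w\times g)$, for a regular linear map $Z$ that is injective on $g^\perp$. Hence $CG=Z(H)$ vanishes there, with a Jacobian matrix of rank $2$.
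\end{proof}

\section{From a multilinear formula to a linear set}

A form is {\em multilinear of length $m$} if it equals $\hat f(x,x^{[q_0]},\dots,x^{[q_0^{m-1}]})$, where $\hat f$ has constant coefficients and is linear in each of its $m$ vector arguments. By the uniqueness of base-$q_0$ digits, this substitution is injective on polynomials of degree less than $q_0$ in each argument. We call $B$ {\em multilinear} if there is a form $u$, nonzero at all short vertices, such that $ug$ is multilinear of length $h-1$.

\begin{lemma}\label{moore}
If $B$ is $\F_{q_0}$-linear, then it is multilinear.
\end{lemma}
\begin{proof}
Let $B=\B(U)$, and let $a_0,\dots,a_h$ be a basis of $U$. Up to a constant, the Moore determinant $\Delta=\det\big((a_i\cdot x)^{q_0^l}\big)_{0\le i,l\le h}$ is the product of the forms $a\cdot x$, one for each one-dimensional subspace $\langle a\rangle$ of $U$. Each $b\cdot x$ occurs $1$ mod $q_0$ times, so $\Delta=Ru^{q_0}$. If $b\cdot x$ divides $u$, then $\dim(U\cap\langle b\rangle_{\F_q})\ge2$, and all secants through $b$ have more than $q_0^2$ points. So $u$ is nonzero at short vertices.

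Expanding along $l=0$ and $l=h$ gives $\Delta=\det(x,x^{[q]},\Gamma^{[q_0]})$, with $\Gamma$ multilinear of length $h-1$. Taking gradients, we get $X_1\times(\Gamma-ug)=0$. Since $\deg\Gamma<s_1$, it follows that $\Gamma=ug$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\tilde B$ be a small minimal blocking set with exponent $e$ in $\PG(n,q)$, $n\ge2$, which is mapped bijectively onto $B$ by projection onto the first three coordinates. If $B$ is multilinear, then $\tilde B$ is $\F_{q_0}$-linear.
\end{theorem}
\begin{proof}
Let $\tilde b$ be the coordinate vector of $\tilde B$ that extends $b$, and put $\theta=(q-1)/(q_0-1)$. Note that $2\theta<q$.

{\em Step 1: extending $H$.} Let $\tilde R$ be the product of the linear forms in $n+1$ variables given by the $\tilde b$. Its restriction to an $\F_q$-rational plane of the dual space is either zero, or a $q_0$-th power times the polynomial $R$ of a planar projection of $\tilde B$. The latter is flat: this follows from Theorem \ref{found}(i), and is clear for a line or a Baer subplane.

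So for rational $y$ and $2\le i<q_0$, the form $\pa_y^{(i)}\tilde R$ vanishes on all rational planes through $y$. These planes cover all points over $\F_{q^2}$, and the degree is less than $q^2$, so the form is zero. As $i<q$, it is also zero for indeterminate $y$. Hence $\tilde R$ is flat. In the $q_0$-th root of $\nabla\tilde R$, set all but the first three variables equal to zero. We obtain a vector $\tilde H$ of $n+1$ forms in $x$ that extends $H$ and equals $R_b\,\tilde b^{(1)}$ on $\ell_b$.

{\em Step 2: iterating $C$.} The vector $G_1=uH=X_1\times ug$ is multilinear of length $h$, and has degree $\theta$. On such forms, $C$ permutes the arguments cyclically and takes $q_0$-th roots of the coefficients. So $G_j=C^{j-1}G_1$ is defined for all $j$. If $G_j$ is $j$-adapted, then $G_j\times\pa_FG_j$ vanishes on all $\ell_b$ and has degree less than $|B|$, so it is zero. By Lemma \ref{step} and induction, every $G_j$ is $j$-adapted and $\pa_FG_j=0$.

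Put $\tilde G_1=u\tilde H$, and suppose that $\tilde G_j$ extends $G_j$ and is a multiple of $\tilde b^{(j)}$ on every $\ell_b$. Then $\pa_F\tilde G_j$ vanishes on all $\ell_b$, so it is zero too.

The $q_0+1$ points of $\tilde B$ above a short secant form a hyperplane section of $\tilde B$, so they are collinear. Hence, on the corresponding $q_0+1$ lines $\ell_b$, each entry $f$ of $\tilde G_j$ agrees with one constant combination of the entries of the flat vector $G_j$. Therefore $\pa_y^{(i)}f$ has multiplicity at least $2$ at every short vertex, for $2\le i<q_0$. From $d\le\deg(ug)<s_1/(q_0-1)$ and $q_0\ge3$ we get $\theta<2m_0$. By Lemma \ref{vanish}, $f$ is flat. So $\tilde G_{j+1}=C\tilde G_j$ is defined; it extends $G_{j+1}$ and is a multiple of $\tilde b^{(j+1)}$ on $\ell_b$.

Let $V$ be the $\F_q$-span of the entries of all $\tilde G_j$. Its elements are flat, are killed by $\pa_F$, and are mapped into $V$ by $C$. The exponent vector of a monomial of degree $\theta<q$ consists of $h$ base-$q_0$ digit vectors. Flatness says that the lowest digit vector is a unit vector, and $C$ permutes the digit vectors cyclically, without cancellation between monomials. So every $f\in V$ is multilinear of length $h$, and $C^h$ is the identity on $V$.

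{\em Step 3: $\dim V\le h+1$.} Write $u^{q_0}F=\Lambda(x^{[q_0]},\dots,x^{[q_0^{h-1}]})$, with $\Lambda(z_1,\dots,z_{h-1})$ linear in each argument. The vector $\Lambda$ is primitive: a common factor involving $z_l$ would make $G_l$ proportional to a vector of $q_0$-th powers. For $f\in V$, the equation $\pa_Ff=0$ gives $\hat f(\Lambda,z_1,\dots,z_{h-1})=0$, since this polynomial has degree $2<q_0$ in each argument. Apply this to $C^mf$. We find, for each $0\le m<h$, a primitive vector $\Lambda_m$, linear in each argument $z_l$ with $l\ne m$, such that every $\hat f$ vanishes for $z_m=\Lambda_m$.

Let $L=\F_q(z_0,\dots,z_{h-1})$. Let $V_m$ consist of those $f\in V\otimes L$ for which $\hat f(w_0,\dots,w_{m-1},z_m,\dots,z_{h-1})$ vanishes identically in the new variables $w_l$. Then $V_0$ has codimension at most $1$, and $V_h=0$. For $f\in V_m$, the form $\hat f(w_0,\dots,w_m,z_{m+1},\dots,z_{h-1})$ vanishes for $w_m=z_m$ and for $w_m=\Lambda_m$, where $\Lambda_m$ is evaluated at the other arguments. So it equals $\kappa\det(w_m,z_m,\Lambda_m)$. Since $z_m\times\Lambda_m$ is primitive, $\kappa$ is a polynomial in the $w_l$, and it has degree $0$. Thus $\dim V_m/V_{m+1}\le1$, which proves the claim.

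{\em Step 4: the linear set.} By Hilbert's Theorem 90, $V$ has a basis $(f_i)$ fixed by $C$. At a rational vector $x$ we have $f_i(x)^{q_0}=(Cf_i)(x)^{q_0}=f_i(x)$, so $f_i(x)\in\F_{q_0}$. Write $\tilde G_1=\sum a_if_i$ with $a_i\in\F_q^{n+1}$, and let $U$ be the $\F_{q_0}$-span of the $a_i^{[q_0]}$. Then $\dim U\le h+1$, and $\tilde G_1(x)^{[q_0]}\in U$ for all rational $x$.

If $u$ does not vanish on $\ell_b$, then $uR_b$, which has degree $\theta$, is nonzero at some rational point of $\ell_b$. So $\langle\tilde b\rangle\in\B(U)$. Hence fewer than $\theta$ points of $\tilde B$ lie outside $\B(U)$. This gives $|\B(U)|>\theta$, so $\dim U=h+1$. Now $\B(U)$ is a minimal blocking set by Theorem \ref{basic}(iii), and $|\tilde B\cup\B(U)|<q+2\theta<2q$. By Theorem \ref{basic}(ii), $\tilde B=\B(U)$.
\end{proof}

\section{Planar blocking sets with $q_0=4$}\label{four}

In this section $q_0=4$, and we show that $B$ is multilinear. By Theorem \ref{plane} and smallness, $q/16\le d\le q/8$, so $m_0\ge5q/24$. We always have $1\le j\le h-2$, so the entries of $X_j$ are fourth powers. Variables $w$ and $z_l$ are vectors of indeterminates and are constant under differentiation.

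\subsection{Two differential lemmas}

Let $G$ be a vector over $K$ or $K(w)$, homogeneous in $x$, with $X_j\cdot G=0$. Define $W_{il}$ by
$$\pa_y^{(i)}G\times\pa_y^{(l)}G=W_{il}X_j .$$
If $G$ is polynomial, so are the $W_{il}$. Assume that $W_{01}\neq0$. Then
\begin{equation}\label{ode}
\pa_y^{(2)}G=\alpha G+\beta\,\pa_yG,\qquad\alpha=W_{12}/W_{01},\quad\beta=W_{02}/W_{01}.
\end{equation}
In characteristic $2$ we have $\pa_y\pa_y=0$, so $\pa_yW_{01}=0$. Put
$$S=W_{02}^2+W_{01}\,\pa_yW_{02}=W_{01}^2(\beta^2+\pa_y\beta).$$
Multiplying $G$ by $\lambda$ adds $\pa_y\lambda/\lambda$ to $\beta$, and so multiplies $S$ by $\lambda^4$. Hence, with $\varphi=G_1/G_2$ the quotient of the last two entries of $G$,
\begin{equation}\label{schwarz}
S=G_2^4\,x_0^{-2s_j}\big((\pa_y^{(2)}\varphi)^2+\pa_y\varphi\,\pa_y^{(3)}\varphi\big).
\end{equation}
The last factor is the Hasse form of the numerator of the Schwarzian derivative. If $uG$ is flat, then $\alpha=\pa_y^{(2)}u/u$, $\beta=\pa_yu/u$ and $S=0$.

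Let $c$ be a vector over $K^4$ or $K^4[w]$, not proportional to $x$. We say that $G$ is {\em constant along} $c$ if $\varphi(x+\eps c)\equiv\varphi(x)$ mod $\eps^4$. Since $\pa_c^{(3)}=\pa_c\pa_c^{(2)}$, this is equivalent to $G\times\pa_c^{(i)}G=0$ for $i=1,2$.

\begin{lemma}\label{power}
If $G$ is constant along $c$, then $W_{01}=\rho\det(x,c,y)$ and $S=\sigma\det(x,c,y)^4$, where $\rho$ and $\sigma$ do not depend on $y$.
\end{lemma}
\begin{proof}
Modulo $\eps^4$, replacing $y$ by $y+\lambda x+\mu c$ changes the series $\varphi(x+\eps y)=\sum\varphi_i\eps^i$ only by the substitution $\eps\mapsto\eps/(1+\lambda\eps)$. This preserves $\varphi_1$ and $\varphi_2^2+\varphi_1\varphi_3$. So the forms $W_{01}$ and $S$, of degrees $1$ and $4$ in $y$, depend only on $y$ modulo $\langle x,c\rangle$.
\end{proof}

\begin{lemma}\label{free}
Let $\Phi$ be a vector over $K[z]$, linear in each of the arguments $z=(z_1,z_2,\dots)$, whose entries have no common factor in $K[z]$. Suppose that $\pa_y^{(2)}\Phi=\alpha\Phi+\beta\,\pa_y\Phi$, with $\alpha,\beta\in K(y,z)$ and $\pa_y\beta=\beta^2$. Suppose also that $\Omega=\Phi\wedge\pa_y\Phi$ is nonzero and is not divisible by the square of a nonconstant element of $K(y)[z]$. Then $\alpha$ and $\beta$ do not depend on $z$.
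\end{lemma}
\begin{proof}
Suppose that $\beta$ has a pole along an irreducible $\pi\in K(y)[z]$. From $\pa_y\beta=\beta^2$ we see that the pole is simple and that $\pi\nmid\pa_y\pi$. As $\beta\Omega=\Phi\wedge\pa_y^{(2)}\Phi$ is polynomial, $\pi$ divides $\Omega$. But $\pa_y\Omega=0$, so $\pi^2$ divides $\Omega$, a contradiction. Hence $\beta$ is polynomial in $z$, and then so are $\alpha\Phi$ and $\alpha$. Both $\alpha$ and $\beta$ are homogeneous of degree $0$ in each $z_l$.
\end{proof}

\subsection{Flat multiples}

\begin{lemma}\label{A}
Let $G$ be $j$-adapted, of degree $m\le q/3+s_j/6$, with $X_j\cdot G=0$. Then $G$ is constant along $F$, and $uG$ is flat for some homogeneous $u\in K^*$.
\end{lemma}
\begin{proof}
Since $F$ is tangent to every $\ell_b$, we have $G\times\pa_F^{(i)}G=RT_iX_j$ for forms $T_i$. As $2m-s_j\le2q/3$, the degree of $T_1$ is negative, so $T_1=0$. Also $\deg T_2<4d-q/3\le q/6$.

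Consider a short vertex. By Theorem \ref{found}(iii), we can choose coordinates in which it is $(1,0,0)$ and its five points $b$ lie in $\{0\}\times\F_4^2$. Put $x_0=1$. Then $F_0$ is a unit at the vertex, and
$$\xi=x_1+F_1/F_0,\qquad\eta=x_2+F_2/F_0$$
are local parameters. Since $b\cdot F$ is divisible by $(b\cdot x)^4$, the five lines are given by $b_1\xi+b_2\eta=0$. So $R$ is a unit times $\xi^4\eta+\xi\eta^4$. The series $\xi G_1+\eta G_2$ vanishes on these lines, and it follows that
$$(G_1,G_2)=\lambda\,(\eta+A\eta^4,\ \xi+A\xi^4),\qquad\lambda,A\in\F_q[[\xi,\eta]].$$
Here $\lambda$ is a unit, because $G$ is adapted. Let $A_l$ be the part of $A$ of degree $l$.

Modulo $\eps^4$, the substitution $x\mapsto x+\eps F$ multiplies $\xi$ and $\eta$ by $\gamma=(1+\eps F_0)^{-1}$. So, up to a unit, $T_1\eps+T_2\eps^2+\cdots$ equals $\sum_l(\gamma^{l+3}-1)A_l$ modulo $\eps^4$. From $T_1=0$ we get $A_l=0$ for even $l$. Then $T_2$ is a unit times $A_3+A_7+\cdots$, so it has multiplicity at least $3$. By Lemma \ref{vanish}, $T_2=0$. Thus $G$ is constant along $F$, and $A=A_1+A_5+\cdots$.

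By Lemma \ref{power}, $S=\sigma\det(x,F,y)^4$. The vector $x\times F$ is primitive. Indeed, a common factor would divide $R$, so we may take it to be some $b\cdot x$; then $R_b$ would vanish at all $q+1$ rational points of $\ell_b$, which its degree forbids. So $\sigma$ is a form, of degree less than $4q/3-16d\le q/3$.

The pair $(\eta+A_1\eta^4,\xi+A_1\xi^4)$ is killed by $\pa_y^{(2)}$ for $y=(0,y_1,y_2)$, and it differs from $(G_1,G_2)/\lambda$ by terms of degree at least $9$. So $S$ has multiplicity at least $8$ at the vertex, and $\sigma$ has multiplicity at least $4$. By Lemma \ref{vanish}, $S=0$.

Finally, put $\zeta=\xi/\eta$ and $K_0=\F_q(x_1,x_2)$. The monomials $\eta^i\zeta^l$ with $0\le i,l\le3$ form a basis of $K_0$ over $K_0^4$. As $G$ is constant along $F$, we have $\varphi=c_0+c_1\zeta+c_2\zeta^2+c_3\zeta^3$ with $c_l\in K_0^4$. By \eqref{schwarz} with $y=(0,1,0)$, the equation $S=0$ says that $c_2^2=c_1c_3$. So either $c_3=c_2=0$, or $c_3\neq0$ and $(c_3\zeta+c_2)\varphi\in K_0^4+K_0^4\zeta$. In both cases $\varphi$ is a quotient of two flat functions. Hence $uG_1$ and $uG_2$ are flat for some $u$, and so is $uG_0$, since $X_j\cdot G=0$.
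\end{proof}

Lemma \ref{A} applies to $H$. In the first step of the proof of Theorem \ref{descent}, which uses neither of the next two lemmas, we deduce from this that
\begin{equation}\label{M}
D_1g=M^{[4]}x
\end{equation}
for a nonzero form $D_1$ and a polynomial matrix $M$. By Theorem \ref{found}(ii), $\det M\ne0$.

\begin{lemma}\label{Bl}
Let $N(w)=\sum w_iN_i$ be a $3\times3$ matrix of forms of degree $\nu$, with kernel $\langle g\rangle$ and with $X_j\cdot N(w)=0$. Suppose that $G=N(X_1)$ satisfies the hypotheses of Lemma \ref{A}, and that $uG$ is flat. Then $uN$ is flat.
\end{lemma}
\begin{proof}
The main part of the proof is to show that $N(w)$ is constant along $c(w)=\mathrm{adj}(M^{[4]})w$.

{\em Step 1: the obstruction.} For $v\in g^\perp$, choose vectors $a$ and $c$, depending linearly on $v$, with
$$a\times g=v,\qquad x\times c=\sum v_i\nabla g_i .$$
For $v\neq0$, the last vector is nonzero by Theorem \ref{found}(ii). So $\langle x,c\rangle$ is the space of all $c'$ with $v\cdot\pa_{c'}g=0$. By \eqref{M} this space is $\langle x,c(a)\rangle$. Put $n(\eps)=\sum a_iN_i(x+\eps c)$, and write
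$$n(0)\times n(\eps)=\big(Q_1(v)\eps+Q_2(v)\eps^2+\cdots\big)X_j .$$
Adding a multiple of $x$ to $c$ multiplies $n(\eps)$ by a series $1+O(\eps)$ and replaces $\eps$ by $\eps+O(\eps^2)$. By \eqref{M}, $g(x+\eps c)$ lies in the span of $g$ and $a$ modulo $\eps^4$, and it is killed by $N(x+\eps c)$. So adding a multiple of $g$ to $a$ multiplies $n(\eps)$ by a series $1+O(\eps)$, modulo $\eps^4$. Hence $Q_1$ does not depend on the choices, and neither does $Q_2$ if $Q_1=0$. We must show that $Q_1=Q_2=0$.

Suppose not, and let $Q=Q_i$ be the first nonzero one. It is a form of degree $i+2$ on $g^\perp$. If $v$ is homogeneous of degree $\lambda$, then $Q(v)$ has degree
$$(i+2)\lambda+2(\nu-d)+i(d-3)-s_j .$$
For $v=H$ we can take $a=X_1$. Since $H$ is constant along $F$, we have $H\cdot\pa_Fg=0$, so we can take $c$ proportional to $F$. Lemma \ref{A} then gives $Q(H)=0$. Therefore $Q=(X_1\cdot v)^lQ'$ with $l\ge1$ and $Q'(H)\ne0$, where $Q'$ has degree $\mu=i+2-l\le3$ in $v$. Since $2\nu-s_j\le q/6$ and $d\ge3$,
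$$\deg Q'(H)=\mu(q/4+d)+\tau,\qquad\text{with }\tau\le-q/12-6 .$$

{\em Step 2: restriction to $\ell_b$.} Let $O$ be the local ring of a closed point of the dual plane, and dehomogenise. As $O$ is regular of dimension $2$ and $g$ is primitive, the module $\{v\in O^3:v\cdot g=0\}$ is free, with a basis $v_1,v_2$ such that $v_1\times v_2=g$. Then
\begin{equation}\label{Hbasis}
H=(X_1\cdot v_2)v_1+(X_1\cdot v_1)v_2 .
\end{equation}
Away from the finitely many zeros of $g$, we can choose $a$ and $c$ regular. So the coefficients of $Q$ in this basis lie in $O$. By \eqref{Hbasis}, $X_1\cdot v_1$ and $X_1\cdot v_2$ are coprime. By Gauss's lemma, the coefficients of $Q'$ also lie in $O$. In particular, $Q'(H)$ is a nonzero form, of degree less than $2q/3+3d$.

Take coordinates with $b=(0,0,1)$. On $\ell_b$ we have $g=\gamma_b\,(\bar g_0,\bar g_1,0)$, with $\bar g_0,\bar g_1$ coprime, and $R_b=\gamma_b(x_0^{s_1}\bar g_1+x_1^{s_1}\bar g_0)$. On $\ell_b$, the first two entries of $v_1$ and of $v_2$ form a multiple of $(\bar g_1,\bar g_0)$. So $R_b/\gamma_b$ divides $X_1\cdot v_1$ and $X_1\cdot v_2$. By \eqref{Hbasis}, $(R_b/\gamma_b)^\mu$ divides the restriction of $Q'(H)$ to $\ell_b$.

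Call $b$ {\em bad} if this restriction is nonzero. Then $3\deg\gamma_b\ge-\tau\ge q/12+6$. The nonzero form $x_0\bar g_1^4+x_1\bar g_0^4$ vanishes at all short vertices on $\ell_b$. So a bad point lies on at most $4(d-\deg\gamma_b)+1<4d-q/9$ short secants.

{\em Step 3: counting.} If $d\le q/12$, then $4d-q/9\le m_0$. By Theorem \ref{found}(iv), more than $q$ points are not bad, which contradicts $\deg Q'(H)<q$.

So let $\delta=d/q>1/12$. By \eqref{moments},
$$0\le16\sum r(r-1)<q^2(1-12\delta+16\delta^2),$$
and hence $\delta<1/10$. There are more than $|B|-(2q/3+3d)>q/3+d$ bad points. The weights of the secants through any point of $B$ sum to $q/4+d$. So the weights of the long secants through a bad point sum to more than $13q/36-3d$. By Theorem \ref{found}(iii), $(4r+1)r\le\frac{17}3r(r-1)$ for every long secant. Summing over the bad points, we obtain
$$\Big(\frac13+\delta\Big)\Big(\frac{13}{36}-3\delta\Big)<\frac{17}{48}(1-12\delta+16\delta^2).$$
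The left side minus the right side is $-\frac{101}{432}+\frac{65}{18}\delta-\frac{26}3\delta^2$. This function is concave, and it is positive at $\delta=1/12$ and at $\delta=1/10$, a contradiction. Hence $N(w)$ is constant along $c(w)$.

{\em Step 4: flatness.} By \eqref{M}, $\det(x,c(w),y)$ is a $K^*$-multiple of
$$\omega_y(w)=\det(g,w,\pa_yg).$$
By Theorem \ref{found}(ii), these linear forms in $w$ span a two-dimensional space as $y$ varies. For the vector $N(w)$, Lemma \ref{power} gives $W_{01}=\rho\,\omega_y(w)$ and $S=\sigma\,\omega_y(w)^4$, with $\rho,\sigma$ independent of $y$. Since $W_{01}$ and $S$ are forms in $w$ of degrees $2$ and $4$, it follows that $\rho$ is linear in $w$ and that $\sigma\in K$.

Putting $w=X_1$ gives $\sigma=0$, because $uG$ is flat and $\omega_y(X_1)\neq0$. So $\pa_y\beta=\beta^2$. Also, $W_{01}$ is a product of two non-proportional linear forms in $w$. By Lemma \ref{free}, the coefficients $\alpha,\beta$ in \eqref{ode} do not depend on $w$. So they take the values $\pa_y^{(2)}u/u$ and $\pa_yu/u$ that they have for $w=X_1$. Hence $\pa_y^{(2)}(uN)=0$.
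\end{proof}

\begin{lemma}\label{Cl}
Let $j\ge2$, and let $\Phi(z_1,\dots,z_{j-1})$ be a primitive vector over $\F_q[x,z]$, linear in each $z_l$ and homogeneous of degree at most $3s_j/2$ in $x$, with $X_j\cdot\Phi=0$. Suppose that $N(w)=\Phi(w,X_2,\dots,X_{j-1})$ and $u$ are as in Lemma \ref{Bl}. Then $u\Phi$ is flat.
\end{lemma}
\begin{proof}
For $j=2$ this is Lemma \ref{Bl}, so let $j\ge3$. Put $z=(z_2,\dots,z_{j-1})$ and $y=(0,y_1,y_2)$. Form the $W_{il}$ for the vector $\Phi(w,z)$, and consider
$$T=W_{01}\,\pa_y^{(2)}\Phi(w',z)+W_{02}\,\pa_y\Phi(w',z)+W_{12}\,\Phi(w',z).$$
By Lemma \ref{Bl}, $T$ vanishes after the substitution $z_l=X_l$, $2\le l\le j-1$. Now $T$ has degree $3$ in each $z_l$, and degree less than $7s_j/2<s_{j-1}$ in $x$. So the substitution sends distinct monomials to distinct monomials, and $T=0$.

From now on, regard $\Phi$ as a vector of nine entries over $K[z]$, namely the coefficients of $z_1$. The vectors $\Phi,\pa_1\Phi,\pa_2\Phi$ are independent, because $N,\pa_1N,\pa_2N$ are: if $\pa_cN$ is a multiple of $N$, then differentiating $N(g)=0$ shows that $\pa_cg$ is a multiple of $g$, which Theorem \ref{found}(ii) excludes for $c=(0,c_1,c_2)\neq0$.

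The equation $T=0$ says that $\pa_y^{(2)}\Phi=\alpha\Phi+\beta\,\pa_y\Phi$. By independence, $\alpha$ is a quadratic form in $y$ and $\beta=\beta_1y_1+\beta_2y_2$. The coefficient of $y_1y_2$ gives
$$\pa_1\pa_2\Phi=\alpha_{12}\Phi+\beta_2\,\pa_1\Phi+\beta_1\,\pa_2\Phi .$$
Applying $\pa_1$ and $\pa_2$, we find $\pa_i\beta_i=\beta_i^2$ and $\pa_1\beta_2=\alpha_{12}+\beta_1\beta_2=\pa_2\beta_1$. Hence $\pa_y\beta=\beta^2$.

Suppose that $\pi^2$ divides $\Phi\wedge\pa_y\Phi$, where $\pi\in K[y,z]$ is irreducible and involves $z_l$. This vector is linear in $y$ and quadratic in $z_l$. So $\pi$ does not involve $y$, and the two planes $\langle\Phi,\pa_1\Phi\rangle$ and $\langle\Phi,\pa_2\Phi\rangle$ do not depend on $z_l$. Then neither does their intersection $\langle\Phi\rangle$, which contradicts the primitivity of $\Phi$. By Lemma \ref{free}, $\alpha$ and $\beta$ do not depend on $z$. Substituting $z_l=X_l$ shows that they equal $\pa_y^{(2)}u/u$ and $\pa_yu/u$, so $\pa_y^{(2)}(u\Phi)=0$.
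\end{proof}

\subsection{The descent}

For a polynomial $\Psi(z_1,\dots,z_j)$ over $K$, let $\Psi^*(z_1,\dots,z_{j-1})$ be obtained by raising all coefficients to the fourth power and then substituting $(x,z_1,\dots,z_{j-1})$ for $(z_1,\dots,z_j)$. This map is a ring homomorphism, and it is injective on forms of a fixed degree at most $2$ in $z_1$. The flat vectors are the vectors $\Psi^*$ with $\Psi$ linear in $z_1$. In that case the coefficients of the $\pa_i\Psi^*$ are the fourth powers of the coefficients of $\Psi$.

\begin{theorem}\label{descent}
If $q_0=4$, then $B$ is multilinear.
\end{theorem}
\begin{proof}
For $j=1,\dots,h-1$ we construct polynomial vectors $\Gamma_j(z_1,\dots,z_{j-1})$, linear in each $z_l$ and homogeneous of degree $d_j$ in $x$, with the following properties.
\begin{itemize}
\item[(a)] $\Phi_j=X_j\times\Gamma_j$ is primitive, and $d_j\le s_j/2$.
\item[(b)] $G_j=\Phi_j(X_1,\dots,X_{j-1})$ is $j$-adapted.
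\end{itemize}
For $j\ge2$ we also require the following.
\begin{itemize}
\item[(c)] $d_j<s_j/2$, and $\Gamma_j^*=D_{j-1}\Gamma_{j-1}$ for a form $D_{j-1}$ that is nonzero at all short vertices.
\item[(d)] $N_j(w)=\Phi_j(w,X_2,\dots,X_{j-1})$ has kernel $\langle g\rangle$.
\item[(e)] With $z=(z_1,\dots,z_{j-2})$, we have $\Phi_j(z,\Gamma_{j-1}(z))=0$ and
$$\Phi_j(z,w)\times\Phi_j(z,w')=\det(w,w',\Gamma_{j-1}(z))\,D_{j-1}E_j(z)\,X_j$$
for a nonzero polynomial $E_j$.
\end{itemize}
We start with $\Gamma_1=g$, so that $\Phi_1=G_1=H$. Suppose that $\Gamma_j$ has been constructed, with $j\le h-2$.

We have $\deg G_j=d_j+(q-s_j)/3\le q/3+s_j/6$. By Lemma \ref{A} for $j=1$, and Lemmas \ref{A} and \ref{Cl} for $j\ge2$, some multiple of $\Phi_j$ is flat. After scaling by a fourth power,
$$D_j\Phi_j=\Phi_{j+1}^*,$$
where $\Phi_{j+1}(z_1,\dots,z_j)$ is polynomial, is linear in each $z_l$, and has no common factor in $\F_q[x]$. As $\Phi_j$ is primitive, $D_j$ is a form. It is squarefree, since a repeated factor would divide every $\pa_i\Phi_{j+1}^*$, and hence $\Phi_{j+1}$. Also $X_{j+1}\cdot\Phi_{j+1}=0$, because $X_{j+1}^*=X_j$. Since the entries of $X_{j+1}$ form a regular sequence, $\Phi_{j+1}=X_{j+1}\times\Gamma_{j+1}$ for some polynomial vector $\Gamma_{j+1}$, linear in each $z_l$. Its degree satisfies
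\begin{equation}\label{deg}
4d_{j+1}+1=d_j+\deg D_j .
\end{equation}

The fourth powers of the columns of $N_{j+1}$ are the vectors $\pa_i(D_jG_j)$. Modulo each factor of $D_j$, these are multiples of $G_j$. So $D_j$ divides all $2\times2$ minors of $N_{j+1}$. Therefore $D_j^4$ divides
$$(D_jG_j)\times\pa_y(D_jG_j)=D_j^2\,G_j\times\pa_yG_j .$$
As $G_j\times\pa_yG_j$ has multiplicity $1$ at the short vertices, $D_j$ is nonzero there. So $D_jG_j$ is flat and $j$-adapted, and it is constant along $F$ by Lemma \ref{A}. Lemma \ref{step} gives (b) and (d) for $j+1$.

The vector $\Phi_{j+1}$ is primitive. Indeed, a common factor involving some $z_l$ with $l\ge2$ would give a common factor of $\Phi_j$. One involving $z_1$ but no other $z_l$ would contradict (d).

We turn to (e), now with $z=(z_1,\dots,z_{j-1})$. The equation $\Phi_{j+1}(z,\Gamma_j(z))=0$ is (d) if $j=1$. If $j\ge2$, its left side is quadratic in $z_1$, and its image under $*$ is zero by (c) and (e) for $j$. So it holds in both cases. Hence
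$$\Phi_{j+1}(z,w)\times\Phi_{j+1}(z,w')=\det(w,w',\Gamma_j(z))\,Y(z)\,X_{j+1},$$
where $Y$ is a polynomial because $\Gamma_j$ is primitive. If $j=1$, then $\Phi_2=N_2$, so $Y$ is nonzero and divisible by $D_1$, by what we know about the minors of $N_2$. If $j\ge2$, applying $*$ gives $Y^*=D_j^2E_j$. So $Y\ne0$, and $D_j$ divides every $\pa_iY^*$. As $D_j$ is squarefree, it divides $Y$. Thus $Y=D_jE_{j+1}$, which proves (e).

By \eqref{deg}, the degree of $E_{j+1}$ in $x$ is
$$2d_{j+1}+s_{j+1}-d_j-\deg D_j=s_{j+1}-2d_{j+1}-1 .$$
This is nonnegative, so $d_{j+1}<s_{j+1}/2$. Finally, $\Gamma_{j+1}^*-D_j\Gamma_j$ is a polynomial multiple of $X_j$ and has degree $4d_{j+1}+1<s_j$, so it is zero. This completes the induction. The step $j=1$ gives \eqref{M}.

As $s_{h-1}=4$, we have $d_{h-1}\le1$. If $d_{h-1}=0$, then $G_{h-1}$ consists of fourth powers, contrary to (b). So $\Gamma_{h-1}$ is linear in $x$. Applying $*$ to it $h-2$ times gives a multilinear vector of length $h-1$. By (c), this vector is $ug$, with $u=\prod_{j=1}^{h-2}D_j^{4^{j-1}}$.
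\end{proof}

\section{The proof of the main theorem}

\begin{theorem}\label{planar}
A small minimal blocking set in $\PG(2,q)$ with $q_0\neq3$ is $\F_{q_0}$-linear.
\end{theorem}
\begin{proof}
By Theorem \ref{plane}, only the case $q_0=4$, $h\ge3$ is left. It follows from Theorem \ref{descent} and from Theorem \ref{criterion} with $n=2$.
\end{proof}

\begin{mtheorem}
Let $B$ be a small minimal $k$-blocking set with exponent $e$ in $\PG(n,q)$, and $q_0=p^e$. If $q_0\neq3$, then $B$ is $\F_{q_0}$-linear. If $q_0=3$, the same holds provided that the small minimal blocking sets with exponent $1$ in $\PG(2,q^k)$ are linear.
\end{mtheorem}
\begin{proof}
By Lemma \ref{extension}, we may replace $q$ by $q^k$ and assume that $k=1$. If $B$ lies in a plane, we are done by Theorem \ref{planar} or by hypothesis. So suppose that it does not. Every secant has at least $q_0+1$ points of $B$, so $|B|\ge q_0^3+q_0^2+q_0+1$, and hence $q>q_0^2$.

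By Lemma \ref{project}, $B$ projects bijectively onto a small minimal blocking set $B'$ of a plane, and $|B'|\ge q+q/q_0+1$. The exponent $e'$ of $B'$ is at least $e$. If $e'>e$, then Theorem \ref{planar} gives
$$|B'|\le q+(q-1)/(p^{e'}-1)<q+q/q_0+1,$$
a contradiction. So $B'$ has exponent $e$, and $h\ge3$.

If $q_0\ge3$, then $B'$ is $\F_{q_0}$-linear, by Theorem \ref{planar} or by hypothesis. It is multilinear by Lemma \ref{moore}, and Theorem \ref{criterion} shows that $B$ is $\F_{q_0}$-linear.

Finally, let $q_0=2$. Then $|B|=3q/2+1$, so $d=q/4$, and \eqref{moments} gives $\sum r^2<2\sum r$ for $B'$. So $B'$ has a short secant. Its preimage is a hyperplane $\Pi$ meeting $B$ in three points, which lie on a line $\ell$. As $B$ is not planar, some secant to $B$ is skew to $\ell$. It meets $\Pi$ in a point $Q\notin B\cup\ell$. The projection of $B$ from $Q$ has at most $3q/2$ points. It meets the image of $\Pi$ in exactly three points, so it has exponent $1$. This contradicts Lemma \ref{project}.
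\end{proof}

Since $q_0=3$ forces $p=3$, we obtain the following.

\begin{corollary}
For every prime $p\neq3$ and all $n$, $k$ and $t$, every small minimal $k$-blocking set in $\PG(n,p^t)$ is linear. The conjecture {\rm(LC)} is equivalent to its special case of planar blocking sets with $p^e=3$.
\end{corollary}

Section \ref{four} does not carry over to $q_0=3$. In particular, the proof of Lemma \ref{Cl} separates monomials of degree $3$ by their base-$q_0$ digits, which requires $q_0\ge4$.

\end{document}
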